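# Predictive Distributions without Gaussianity from Two Measurements per Subject

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sparse longitudinal data, the conditional law of a trajectory given its measurements is usually estimated under a Gaussian assumption. Some such assumption appears unavoidable, since two measurements per subject reveal only two-point marginals. We show that generically it is not needed. Consider a process of arbitrary finite rank, with unknown $\alpha$-smooth basis functions and an unknown, arbitrarily dependent, bounded score distribution. For almost every basis, two measurements per subject suffice to learn the Bayes predictor and the predictive distribution of future measurements at the squared-error rate $n^{-2\alpha/(2\alpha+1)}$. This rate cannot be improved even if the scores are known to be Gaussian. The predictive distribution of the latent trajectory has minimax $2$-Wasserstein rate $\log\log n/\log n$, which cannot be improved even if the basis is known. For processes of infinite rank with rapidly decaying spectrum, two measurements generically identify the entire law and permit consistent estimation. The main tool is a Remez inequality with geometric constant that holds along almost every smooth curve.

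## 1. Introduction

### 1.1 Perspective and background

Longitudinal studies record each of $n$ subjects at a few irregular times and with error. Functional data analysis describes such data by
$$Y_{ij}=X_i(T_{ij})+\sigma\epsilon_{ij},\qquad j=1,\dots,N,\tag{1.1}$$
where the $X_i$ are independent copies of a random function $X$ on $[0,1]$. It represents the trajectories through a functional principal component or reduced-rank model
$$X(t)=\sum_{k=1}^K\xi_k\phi_k(t)=\xi^T\phi(t)\tag{1.2}$$
(James, Hastie and Sugar, 2000; Yao, Müller and Wang, 2005). Pooling pairs of measurements across subjects yields the eigenfunctions at univariate nonparametric rates (Hall, Müller and Wang, 2006; Paul and Peng, 2009).

An individual trajectory cannot be recovered when $N$ is bounded. Gajardo, Dai and Müller (2021) therefore took as their target its conditional law given the subject's data, the *predictive distribution*. They showed that this law can be estimated consistently when $X$ is Gaussian. Gaussianity makes the predictive distribution a function of the mean and covariance, which can be learned from pairs. Without it, their procedure gives only the best linear predictor, and its prediction regions need not have the stated conditional coverage.

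There are reasons to doubt that the assumption can be removed. For every $N$ there are non-Gaussian processes with the $N$-point marginals of Brownian motion (Föllmer, Wu and Yor, 2000). Distributional models for sparse functional data typically retain a Gaussian structure (Hall, Müller and Yao, 2008; Aue, Hörmann and Ofner, 2026). Nonparametric empirical Bayes theory allows arbitrary random effects, but it works with a known design and enough measurements on each unit (Soloff, Guntuboyina and Sen, 2025; Song, Lee and Ng, 2026).

The closest positive results concern random coefficient regression (Beran and Millar, 1994) and the sharp Cramér–Wold theorem (Cuesta-Albertos, Fraiman and Ransford, 2007). If $\phi$ is known and satisfies no homogeneous polynomial equation, then a moment-determinate law of $\xi$ is identified from the laws of the individual variables $X(t)$. Gaillac and Gautier (2021) develop this for algebraically independent functions of a regressor, and also give conditions for infinitely many regressors. These results are qualitative. Since a curve is a very thin subset of $\mathbb R^K$, they leave open whether estimation is possible at a useful rate.

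### 1.2 Innovation and outline

We show that for almost every basis the rate is as good as in the Gaussian model. There are three contributions.

1. Along almost every smooth curve $\phi$, a polynomial of degree $r$ is controlled by its values, with a loss that is only geometric in $r$. Sets of positive volume behave in the same way (Theorem 1).
2. Under this condition, one estimator that uses two measurements per subject attains the exact minimax rates for three targets: the Bayes predictor, the law of future measurements and the law of the latent trajectory (Theorems 2 and 3). The rank $K$ and the number of measurements on the subject to be predicted may be arbitrarily larger than two.
3. For generic processes of infinite rank with rapidly decaying spectrum, two measurements identify both the process and the error law, and predictive distributions can be estimated consistently (Theorem 4).

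Section 2 treats the polynomial inequality, Section 3 the rates and Section 4 processes of infinite rank. Section 5 discusses the limitations. All proofs are in the Supplement.

## 2. Polynomial Inequalities for Generic Basis Functions

Write $|x|$ for the Euclidean norm, and $\|P\|$ for the Euclidean norm of the coefficient vector of a polynomial $P$. For $\alpha>0$, the space $C^\alpha$ consists of functions with $\lceil\alpha\rceil-1$ derivatives, the last of which is Hölder continuous of order $\alpha-\lceil\alpha\rceil+1$. Let $G$ be the law of $\xi$.

Some condition on $\phi$ is necessary.

**Proposition 1.** *Let $\phi(t)=(1,t,\dots,t^{K-1})^T$ with $K\ge 2N+1$, and let $G$ have a density bounded below on some ball. There is a law $G'\ne G$ that generates the same distribution of the data (1.1), but a different predictive distribution of the trajectory.*

To show that such bases are exceptional, we perturb an arbitrary basis. Let $I_\emptyset=[0,1/4]$. For a binary word $v$ of length $|v|$, let $I_{v0}$ and $I_{v1}$ be the left and right thirds of $I_v$. Let $b_v$ be rescaled copies of one smooth bump, such that
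$$b_v=1\text{ on }I_{v1},\qquad b_v=0\text{ on }I_{v0}\text{ and on }I_{v'}\text{ for }v'\neq v,\ |v'|=|v|.$$
With independent variables $U_{kv}$, uniform on $[-1,1]$, and $0<\delta\le1$, set
$$\phi_k=\phi_k^0+\delta\sum_v a_{|v|}U_{kv}b_v,\qquad a_j=3^{-(\alpha+1)j}.\tag{2.1}$$
Since $\|b_v\|_{C^\alpha}\le C3^{\alpha|v|}$, the series converges in $C^\alpha$, and the perturbation has norm at most $C\delta$.

**Theorem 1.** *Let $\phi^0:[0,1]\to\mathbb R^K$ be any continuous function and define $\phi$ by (2.1). There is a random variable $R\ge1$ with $E\log R\le C(K,\alpha,\delta,\|\phi^0\|_\infty)$ such that, almost surely, for all $r\ge1$ and all real polynomials $P$ of degree at most $r$,*
$$\|P\|\le R^r\sup_{t\in[0,1/4]}|P(\phi(t))|.\tag{2.2}$$

The curves satisfying (2.2) for some $R$ therefore form a prevalent subset of $C^\alpha([0,1];\mathbb R^K)$ in the sense of Hunt, Sauer and Yorke (1992). This is the meaning of "almost every" in finite rank. The proof uses only $\sum_j2^{-j/K}\log(1/a_j)<\infty$, so it also covers the infinitely differentiable perturbation with $a_j=e^{-j^2}$.

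Inequality (2.2) says that the curve is non-pluripolar in $\mathbb C^K$ (Alexander and Taylor, 1984). Diederich and Fornæss (1982) constructed a smooth curve with this property, while curves of low Gevrey order are pluripolar (Coman, Levenberg and Poletsky, 2005). Theorem 1 shows that the property is typical. The connection with Vandermonde determinants is classical (Levenberg and Taylor, 1984). Our contribution is a lower bound for a random determinant, obtained by splitting it along a binary tree.

## 3. Predictive Distributions for Non-Gaussian Processes of Finite Rank

Consider (1.1) and (1.2) with a fixed $N\ge2$. The scores need not be centered or independent, and the $\phi_k$ need not be orthonormal. A mean function is included by taking $\xi_1\equiv1$. Let $\Theta=\Theta(K,\alpha,B)$ be the class of models satisfying the following conditions.

- **(X1)** The times are i.i.d. with a density $f$ on $[0,1]$ such that $1/B\le f\le B$. The errors are i.i.d. standard normal, and $1/B\le\sigma\le B$. Times, errors and scores are independent.
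- **(X2)** $|\xi|\le B$ almost surely, and $\Sigma=E\xi\xi^T\succeq I/B$.
- **(X3)** $\|\phi_k\|_{C^\alpha}\le B$ for $k=1,\dots,K$.
- **(X4)** $\|P\|\le B^r\sup_{t\in[0,1]}|P(\phi(t))|$ for every homogeneous polynomial $P$ of degree $r\ge1$.

By Theorem 1, almost every $\phi\in C^\alpha$ satisfies (X3) and (X4) for some $B$. Up to the value of $B$, both conditions depend only on the span of the $\phi_k$. All of $\phi$, $G$, $\sigma$ and $f$ are unknown.

A new subject with trajectory $X^*$ is measured at $m\ge1$ times, giving data $(T^*,Y^*)$. It will be measured again at $m'\ge1$ times $T'$, giving $Y'$. These times and errors also follow (X1). Let $\Pi$ be the conditional law of $X^*$ in $L^2[0,1]$ given $(T^*,Y^*)$, and let $\tilde X$ be its mean, the Bayes predictor. Let $\Pi'$ be the conditional law of $Y'$ given $(T^*,Y^*,T')$. We study
$$\mathcal R_1=E\|\hat X-\tilde X\|_{L^2}^2,\qquad \mathcal R_2=E\,\mathrm{TV}^2(\hat\Pi',\Pi'),\qquad \mathcal R_3=E\,\mathcal W_2^2(\hat\Pi,\Pi).$$
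The first risk is the excess mean squared prediction error over the Bayes predictor. The second controls the conditional coverage error of every prediction region for $Y'$. The third uses the Wasserstein metric of Gajardo, Dai and Müller (2021), and it controls the predictive laws of the scores and of any given linear predictor $\int\beta X^*$.

The estimator uses only the first two measurements $(T_1,Y_1),(T_2,Y_2)$ of each subject. Split the subjects into four nearly equal parts, with sample averages $\mathbb E_1,\dots,\mathbb E_4$. The constants $J_0$ and $C_1$ below depend only on $K,\alpha,B$. Generalized inverses are used when necessary.

*Step 1: instruments.* Let $e(t)$ be the vector of indicators of $J_0$ equal cells of $[0,1]$. Let $\hat S$ be the symmetric part of $\mathbb E_1[Y_1Y_2\,e(T_1)e(T_2)^T]$, and let the columns of $O$ be its $K$ leading orthonormal eigenvectors. Put
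$$\hat S_0=O^T\hat SO,\qquad V=Y_1Y_2\,O^Te(T_1).$$
The regression function $\psi(t)=E(V\mid T_2=t)$, computed with $O$ fixed, will be a basis of the span of $\phi$.

*Step 2: basis.* On the second part, regress $V$ on $T_2$ by least squares. Use piecewise polynomials of degree $\lceil\alpha\rceil-1$ on $J=\lceil n^{1/(2\alpha+1)}\rceil$ equal cells. Project the fitted values onto the ball of radius $C_1$ to obtain $\hat\psi$. In the next two steps $\hat\psi$ is evaluated at $T_2$.

*Step 3: error variance.* Let $\hat\sigma^2$ be $\mathbb E_3[Y_2^2-(2V-\hat\psi)^T\hat S_0^{-1}\hat\psi]$, truncated to $[B^{-2},B^2]$.

*Step 4: score distribution.* Let $L=\lceil4\log n/\log\log n\rceil$ and $\mathcal C=[-C_1,C_1]^K$. Let $u_r(x)=(x^\kappa)_{|\kappa|=r}$ be the vector of monomials of total degree $r$. For a law $H$ on $\mathcal C$, define $\theta_r(H)$ by
$$\theta_r(H)^Tu_r(x)=\int(z^Tx)^rH(dz).$$
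Let $h_r(y;\sigma)=E(y+\mathrm i\sigma\epsilon)^r$ be the scaled Hermite polynomial, and put
$$F_r=u_r(\hat\psi)+Du_r(\hat\psi)(V-\hat\psi),\tag{3.1}$$
where $Du_r$ is the Jacobian. Let $\hat H$ minimize
$$\mathcal M(H)=\max_{1\le r\le L}L^{-r/2}\Big|\mathbb E_4\big[u_r(\hat\psi)\{h_r(Y_2;\hat\sigma)-F_r^T\theta_r(H)\}\big]\Big|_\infty$$
over laws on the grid $n^{-1}\mathbb Z^K\cap\mathcal C$. For fixed $K$ this is a linear program of size polynomial in $n$.

*Step 5: prediction.* Compute $\hat X$, $\hat\Pi'$ and $\hat\Pi$ by Bayes' formula in the fitted model. That model has trajectories $z^T\hat\psi$ with $z\sim\hat H$, and error variance $\hat\sigma^2$.

Matching Hermite-denoised moments follows Wu and Yang (2020). The term involving $V$ in (3.1) is a first-order bias correction of the kind used in semiparametric estimation (Chernozhukov et al., 2018).

**Theorem 2.** *Fix $K,\alpha,B,m,m'$ and $N\ge2$. For all large $n$, the estimator above satisfies*
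$$\sup_\Theta(\mathcal R_1+\mathcal R_2)\le Cn^{-2\alpha/(2\alpha+1)},\qquad \sup_\Theta\mathcal R_3\le C\Big(\frac{\log\log n}{\log n}\Big)^2.$$

These rates are optimal, even for estimators that use all $N$ measurements and are given additional information.

**Theorem 3.** *Fix $K,\alpha,N,m,m'$, let $B\ge B_0(K,\alpha)$, and let $f\equiv1$ and $\sigma=1$ be known. The following hold for all large $n$.*

*(a) Let $G$ be any known law with finite third moments and nonsingular $\Sigma$, for example a Gaussian law. For $j=1,2$, every estimator has $\sup\mathcal R_j\ge cn^{-2\alpha/(2\alpha+1)}$. The supremum is over all $\phi$ satisfying (X3) and (X4).*

*(b) Let $\phi$ be known and satisfy (X3) and (X4). Every estimator has $\sup\mathcal R_3\ge c(\log\log n/\log n)^2$. The supremum is over all $G$ satisfying (X2).*

Thus the rate for predicting trajectories and future measurements is governed by the smoothness of the basis alone. For these two tasks, neither knowledge of the score distribution nor any fixed number of extra measurements improves it. The logarithmic rate for $\mathcal R_3$ comes from deconvolution and is present even when $N\ge K$.

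The reason is that only $L=o(\log n)$ orders of moments matter. By (X4), recovering them from a curve costs a factor $C^L=n^{o(1)}$. By (3.1), the error in $\hat\psi$ enters them only through its square. The error from not knowing $G$ is therefore of smaller order than the error in $\hat\psi$.

One measurement per subject would not suffice. If $K\ge2$ and $G$ is rotation invariant, rotating $\phi(t)$ by an angle that depends on $t$ can change the covariance without changing the law of any single measurement.

## 4. Predictive Distributions for Processes of Infinite Rank

Let $\phi_1^0,\phi_2^0,\dots$ be uniformly bounded continuous functions, and define each $\phi_k$ by (2.1). Consider
$$X(t)=\sum_{k\ge1}w_k\xi_k\phi_k(t),\qquad Y_j=X(T_j)+\epsilon_j,\quad j=1,2.\tag{4.1}$$
The times are i.i.d. with a positive density. The errors are i.i.d. and centered, and now have an unknown law. Times, errors and process are independent. We assume:

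- **(C1)** $\sup_kE\xi_k^2<\infty$, and $w_k=O(k^{-p})$ for every $p$.
- **(C2)** $\sup_tE e^{c|X(t)|}<\infty$ and $Ee^{c|\epsilon_1|}<\infty$ for some $c>0$.

These conditions allow exponentially decaying eigenvalues, Gaussian scores and arbitrary dependence among the scores.

**Theorem 4.** *For almost every realization of $(\phi_k)$, the following statements hold for all models (4.1) that satisfy (C1) and (C2).*

*(a) Let $X'$ be any measurable process that is continuous in probability, observed with independent, centered i.i.d. errors $\epsilon_j'$. If the two models give the same law of $(T_1,T_2,Y_1,Y_2)$, then $\epsilon_1'$ has the law of $\epsilon_1$, and $X'$ has the same finite-dimensional distributions as $X$.*

*(b) Suppose also that the errors are $N(0,\sigma^2)$ with $1/B\le\sigma\le B$, and that $E\|X\|_{C^\gamma}^4\le B$ for some $\gamma\in(0,1]$. There is an estimator, depending only on $\gamma$ and $B$, such that almost surely $\mathcal W_2(\hat\Pi,\Pi)\to0$ for every $m$ and every value of $(T^*,Y^*)$.*

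The competitor in part (a) need not have a representation (4.1). In particular, a Gaussian process of this generic form is the only process with its two-point marginals. Brownian motion does not have this property.

## 5. Discussion and Concluding Remarks

Sparse designs show little about each subject, but across subjects they reveal projections of the score vector along an entire curve of directions. For a typical curve, these projections determine the score distribution stably enough for optimal prediction.

The results have limitations. Genericity excludes the polynomial bases of Proposition 1. A dimension count also shows that (X4) fails for real-analytic bases when $K\ge3$, although such bases may still identify $G$. The estimator uses $K$, $\alpha$ and $B$. The constants may be large, and we make no claim about finite-sample performance. Theorem 2 assumes bounded scores. For Gaussian tails, and in infinite rank, we prove identification and consistency but not rates.

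## Supplement: Proofs and Auxiliary Results

Constants $c,C$ may change from line to line, and $C^r$ absorbs factors polynomial in $r$. Put $\varepsilon_n=n^{-\alpha/(2\alpha+1)}$. Terms $n^{o(1)}$ are deterministic and uniform over $\Theta$. Note that $C^L=n^{o(1)}$ and $L^{-L/2}=n^{-2+o(1)}$. The lemmas are in Section S2.

## S1. Main Proofs

### S1.1 Proofs of the results in Section 2

**Proof of Proposition 1.** Index the coordinates by $0,\dots,K-1$, and put $P(x)=\det(x_{a+b})_{0\le a,b\le N}$. This nonzero homogeneous polynomial vanishes at every $x=\sum_{j\le N}c_j\phi(t_j)$, because the matrix then has rank at most $N$.

Take a nonzero smooth function $\chi$ supported in the ball. Add a small multiple of $P(\partial)\chi$ to the density of $G$ to obtain $G'$. The Fourier transform of $P(\partial)\chi$ is a constant multiple of $P\hat\chi$. Hence $G'$ is a probability law different from $G$, and both give the same characteristic function of $(X(t_1),\dots,X(t_N))$. The likelihood is strictly positive, so different priors give different posteriors. ∎

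**Proof of Theorem 1.** Fix an integer $\nu\ge1$, and put $q=2^{\nu-1}$ and $D=2^{\nu K}$. Start with the box of exponents $\Lambda_0=\{0,\dots,2q-1\}^K$. For $0\le j<\nu K$, obtain $\Lambda_{j+1}$ from $\Lambda_j$ by halving the side in coordinate $k(j)=1+(j\bmod K)$. The new side length is $q_j=q2^{-\lfloor j/K\rfloor}$, and $|\Lambda_j|=2^{-j}D$.

Choose $t_w\in I_w$ for each word $w$ of length $\nu K$. For $|v|=j$, define
$$W_v=\Big|\det\big(\phi(t_w)^\kappa\big)_{w\text{ extends }v,\ \kappa\in\Lambda_j}\Big|.$$
At the leaves of the tree, $W_v=1$. Each $W_v$ is bounded above by a constant, so $E\log W_v$ is defined in $[-\infty,\infty)$.

*A lower bound for the determinant.* Condition on all variables except $U=U_{k(j)v}$. This variable translates the points below $v1$ by $\delta a_jU$ in coordinate $k(j)$, and it leaves the points below $v0$ fixed. By Lemma 1, $W_{v0}$ and $W_{v1}$ do not depend on $U$. By the same lemma, $W_v=|p(\delta a_jU)|$, where $p$ is a polynomial of degree at most $d_j=q_j|\Lambda_j|/2$ whose coefficient of that degree is $\pm W_{v0}W_{v1}$.

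For every $z\in\mathbb C$ we have $E\log|U-z|\ge E\log|U|=-1$. Factoring $p$ therefore gives
$$E\log W_v\ge E\log W_{v0}+E\log W_{v1}-d_j\{1+\log(1/(\delta a_j))\}.$$
Summing over the tree,
$$E\log W_\emptyset\ge-\frac{qD}{2}\sum_{j\ge0}2^{-\lfloor j/K\rfloor}\{1+\log(1/(\delta a_j))\}\ge-CqD.\tag{S1}$$

*From the determinant to individual polynomials.* Let $M_0\ge1$ be a deterministic bound for all $|\phi_k|$, and put $C_0=(2M_0)^{2K}$. Let $\mathbf V$ be the $D\times D$ matrix defining $W_\emptyset$. Since $D\le2^{Kq}$, its operator norm is at most $C_0^q$. Hence
$$\Xi_\nu=\log C_0-(qD)^{-1}\log W_\emptyset\ge0.$$
By (S1) and Fatou's lemma, $\Xi=\liminf_\nu\Xi_\nu$ satisfies $E\Xi\le C$.

Let $\mathrm M(S)$ be the Mahler measure of a polynomial $S$, that is, the geometric mean of $|S|$ on the unit torus. It is multiplicative. If $S$ has degree at most $d$ in each variable, then
$$\mathrm M(S)\le\|S\|\le\|S\|_1\le2^{Kd}\mathrm M(S),$$
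where $\|S\|_1$ is the sum of the absolute coefficients (Mahler, 1962).

Take $P$ of degree at most $r$ with $\mathrm M(P)=1$. Put $\varrho=\sup_{t\le1/4}|P(\phi(t))|$ and $l=\lfloor q/r\rfloor$. The products $P^lS$, with $S$ of degree less than $q$ in each variable, form a subspace of dimension $2^{-K}D$ of the span of the monomials in $\Lambda_0$. For such products and $t\le1/4$,
$$|(P^lS)(\phi(t))|\le\varrho^l(2M_0)^{Kq}\mathrm M(S)\le\varrho^l(2M_0)^{Kq}\|P^lS\|.$$
So at least $2^{-K}D$ singular values of $\mathbf V$ are at most $C_0^q\varrho^l$, and
$$W_\emptyset\le C_0^{qD}\varrho^{\,l2^{-K}D}.$$
Equivalently, $-2^{-K}(l/q)\log\varrho\le\Xi_\nu$. Letting $\nu\to\infty$ gives $\varrho\ge\exp(-2^Kr\Xi)$, simultaneously for all such $P$. Since $\|P\|\le2^{Kr}$, inequality (2.2) holds with $R=2^K\exp(2^K\Xi)$. ∎

### S1.2 Proofs of the results in Section 3

**Proof of Theorem 2.** All three losses are bounded, so events of probability $O(1/n)$ may be discarded. Work on the event $\mathcal A$ of Lemma 2. There $X=\zeta^T\psi$, where $\zeta$ has a law $H_0$ supported in $\mathcal C$. Put $\rho=\|\hat\psi-\psi\|_{L^2}$.

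The likelihood of the new subject is proportional to
$$\ell(z)=\exp\Big[\sigma^{-2}\sum_{j\le m}\big\{Y_j^*z^T\psi(T_j^*)-\tfrac12(z^T\psi(T_j^*))^2\big\}\Big].$$
Define $\hat\ell$ in the same way with $(\hat\psi,\hat\sigma)$. Let $\pi$, $\bar\pi$ and $\hat\pi$ be the probability laws proportional to $\ell H_0$, $\hat\ell H_0$ and $\hat\ell\hat H$.

*Error from the basis and the variance.* We have
$$\mathrm{TV}(\pi,\bar\pi)\le2\sup_{\mathcal C}|\log\hat\ell-\log\ell|\le C(1+|Y^*|)\Big\{\sum_j|\hat\psi-\psi|(T_j^*)+|\hat\sigma-\sigma|\Big\}.$$
Since $E(|Y^*|^2\mid T^*)\le C$, Lemma 2 gives
$$E\,\mathrm{TV}^2(\pi,\bar\pi)\le C\varepsilon_n^2.\tag{S2}$$

*Error from the score distribution.* For an entire function $F$, let $\|F\|_*$ be its supremum on the polydisc $\max_k|z_k|\le\sqrt L$. This polydisc contains $\mathcal C$ for large $n$. By Cauchy's estimates, the coefficient of $z^\kappa$ in $F$ is at most $\|F\|_*L^{-|\kappa|/2}$ in modulus. With $\Delta$ as in Lemma 3,
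$$\Big|\int F\,d(\hat H-H_0)\Big|\le\|F\|_*\Big\{(L+1)^K\Delta+2\sum_{r>L}(r+1)^K\Big(\frac{C_1}{\sqrt L}\Big)^r\Big\}\le n^{o(1)}\|F\|_*(\Delta+n^{-1}).$$

For a large constant $C_2$, the bound $|Y^*|\le C_2\sqrt{\log n}$ holds with probability $1-O(1/n)$. On this event,
$$\|\hat\ell\|_*\le\exp\{C\sqrt{L\log n}+CL\}=n^{o(1)},\qquad \inf_{\mathcal C}\hat\ell\ge n^{-o(1)}.$$
Moreover,
$$\hat\pi(F)-\bar\pi(F)=\frac{\int\{F-\bar\pi(F)\}\hat\ell\,d(\hat H-H_0)}{\int\hat\ell\,d\hat H}.$$
Combining these facts with Lemma 3, we obtain, for all entire $F$,
$$|\hat\pi(F)-\bar\pi(F)|\le\Delta'\|F\|_*,\qquad E\Delta'^2\le n^{o(1)}(n^{-1}+\varepsilon_n^4),\tag{S3}$$
where $\Delta'=n^{o(1)}(\Delta+n^{-1})$. Both $n^{-1}$ and $\varepsilon_n^4$ are smaller than $\varepsilon_n^2$ by a power of $n$.

*The risk $\mathcal R_1$.* Taking $F(z)=z_k$ in (S3) gives
$$\|\hat X-\tilde X\|_{L^2}\le C\{\rho+\mathrm{TV}(\pi,\bar\pi)+\sqrt L\,\Delta'\}.$$
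Hence $\mathcal R_1\le C\varepsilon_n^2$.

*The risk $\mathcal R_2$.* Given the score vector $z$, the fitted density of $Y'$ at $y'$ equals the $N(0,\hat\sigma^2I)$ density times $\hat\ell_{y'}(z)$. Here $\hat\ell_{y'}$ is the analogue of $\hat\ell$ built from $(T',y')$. For $|y'|\le C_2\sqrt{\log n}$ we have $\|\hat\ell_{y'}\|_*\le n^{o(1)}$. The remaining values of $y'$ have probability $O(1/n)$, uniformly in $z\in\mathcal C$.

By (S3), replacing $\hat\pi$ with $\bar\pi$ changes the law of $Y'$ by at most $n^{o(1)}\Delta'+C/n$ in total variation. Replacing $\bar\pi$ with $\pi$ costs at most $\mathrm{TV}(\pi,\bar\pi)$. Replacing $(\hat\psi,\hat\sigma)$ with $(\psi,\sigma)$ in the normal law of $Y'$ costs at most $C\{\sum_j|\hat\psi-\psi|(T_j')+|\hat\sigma-\sigma|\}$. Hence $\mathcal R_2\le C\varepsilon_n^2$.

*The risk $\mathcal R_3$.* Put
$$s=\Big\lfloor\frac{\alpha}{K(2\alpha+1)}\frac{\log n}{\log\log n}\Big\rfloor.$$
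The Jackson kernel is an even probability density on $[-\pi,\pi]$ that is a trigonometric polynomial of degree at most $s$ and has variance $O(s^{-2})$ (DeVore and Lorentz, 1993, Chapter 7). Let $\tau_1,\dots,\tau_K$ be independent with this density. Let $\mathcal K$ be the Markov kernel on $\mathcal C$ that sends each coordinate $C_1\cos\vartheta_k$ to $C_1\cos(\vartheta_k+\tau_k)$. It moves every law by at most $C/s$ in $\mathcal W_2$.

For a Borel set $\mathcal E$, the function $F(z)=\mathcal K(z,\mathcal E)$ is an even trigonometric polynomial in each $\vartheta_k$. It is therefore a polynomial of degree at most $s$ in each $z_k$, and it is bounded by one on $\mathcal C$. The Bernstein–Walsh inequality in each variable gives
$$\|F\|_*\le(C\sqrt L)^{Ks}\le\varepsilon_n^{-1/2}n^{o(1)}.$$
By (S3), $E\,\mathrm{TV}(\hat\pi\mathcal K,\bar\pi\mathcal K)\le\varepsilon_n^{1/2}n^{o(1)}$.

On $\mathcal C$ we have $\mathcal W_2^2\le C\,\mathrm{TV}$. Together with (S2), this yields $E\mathcal W_2^2(\hat\pi,\pi)\le C/s^2$. Finally, $\mathcal W_2(\hat\Pi,\Pi)\le C\{\mathcal W_2(\hat\pi,\pi)+\rho\}$, which proves the last bound. ∎

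**Proof of Theorem 3(a).** By Theorem 1, there is $\phi^0\in C^\alpha$ satisfying (2.2) with a finite $R$. Divide $[1/2,1]$ into $J=\lceil n^{1/(2\alpha+1)}\rceil$ equal cells. Let $\chi_l$ be a fixed smooth bump, rescaled to the $l$th cell and multiplied by $J^{-\alpha}$.

For $\omega\in\{0,1\}^J$, obtain $\phi^\omega$ by adding $\sum_l\omega_l\chi_l$ to the $k$th coordinate of $\phi^0$. The index $k$ is chosen below. These curves agree with $\phi^0$ on $[0,1/2]$, so they satisfy (X3) and (X4) once $B_0$ is large. If $\omega$ and $\omega'$ differ in one position, the Kullback–Leibler divergence between the training samples is at most
$$nN\,E\xi_k^2\,\|\chi_l\|_{L^2}^2/2\le C.$$
This follows by revealing the scores, which can only increase the divergence.

Consider the event that all $T_j^*\le1/2$. On it, neither the law of $(T^*,Y^*)$ nor the posterior of $\xi^*$ depends on $\omega$. Since $E(\xi^*Y_1^*\mid T_1^*=t)=\Sigma\phi^0(t)$ is nonzero on a subinterval of $[0,1/2]$, the posterior mean of $\xi^*$ is nonzero with positive probability. We can therefore choose $k$ and a subevent $\mathcal E$ of positive probability on which
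$$|E(\xi_k^*\mid T^*,Y^*)|\ge c,\qquad E(|\xi^*|^3\mid T^*,Y^*)\le C.$$

Put $A_\omega(t)=E\{g(\xi^{*T}\phi^\omega(t))\mid T^*,Y^*\}$, where $g(x)=x$ for $\mathcal R_1$ and $g(x)=\sin(\lambda x)$ for $\mathcal R_2$. In the second case, the derivative with respect to the $k$th coordinate of $\phi(t)$ is $\lambda E(\xi_k^*\mid T^*,Y^*)+O(\lambda^3)$ on $\mathcal E$. For a small fixed $\lambda$, in both cases,
$$|A_\omega(t)-A_{\omega'}(t)|\ge c|\chi_l(t)|\quad\text{on }\mathcal E$$
whenever $\omega$ and $\omega'$ differ only in position $l$.

In the first case, $A_\omega$ is the Bayes predictor. In the second case, $e^{\lambda^2/2}\int\sin(\lambda y_1')\,d\hat\Pi'$ estimates $A_\omega(T_1')$ with error at most $C\,\mathrm{TV}(\hat\Pi',\Pi')$.

Condition on the new subject's data in $\mathcal E$, and apply Assouad's argument to the cells. The training laws for neighboring $\omega$ have overlap bounded below, so each cell contributes at least $c\|\chi_l\|_{L^2}^2$ to the risk averaged over $\omega$. The total is at least $cJ^{-2\alpha}\ge c\varepsilon_n^2$. ∎

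**Proof of Theorem 3(b).** Put $s=\lceil5\log n/\log\log n\rceil$. There are laws $\nu_0,\nu_1$ on $[-1,1]$ that share their first $s$ moments and satisfy $\int|x|\,d(\nu_1-\nu_0)\ge c/s$ (Cai and Low, 2011, Lemma 1). Under $G_i$, let the scores be independent. Let $\xi_1$ follow the equal mixture of $\nu_i$ and the uniform law on $[-1,1]$, and let the other scores be uniform on $[-1,1]$. Both laws satisfy (X2) for large $B_0$.

Fix the times of one subject, and let $\Phi$ have rows $\phi(T_j)^T$. Let $p_i$ be the density of the measurements under $G_i$, and let $\varphi$ be the standard normal density. Then
$$\int\frac{(p_1-p_0)^2}{\varphi}=\iint e^{x^T\Phi^T\Phi x'}\,d(G_1-G_0)(x)\,d(G_1-G_0)(x')\le4\sum_{r>s}\frac{C^r}{r!}=n^{-5+o(1)}.$$
So the laws of the data of all $n+1$ subjects are at total variation distance $o(1)$.

On the event $|Y^*|\le C$, which has probability at least $1/2$ for large $C$, let $\pi_i$ be the posterior under $G_i$. The function $1/\ell$ is then bounded above and below on $[-1,1]^K$, with bounded Lipschitz constant. Since
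$$\int|x_1|\,dG_i=\frac{\pi_i(|x_1|/\ell)}{\pi_i(1/\ell)},$$
it follows that $\mathcal W_1(\pi_0,\pi_1)\ge c/s$. By (X4), the linear map $x\mapsto x^T\phi\in L^2$ is bounded below. The two predictive distributions are therefore at $\mathcal W_2$ distance at least $c/s$. Le Cam's two-point argument completes the proof. ∎

### S1.3 Proof of the result in Section 4

**Proof of Theorem 4(a).** Fix a realization for which Lemma 4 holds.

*The error law and low-dimensional moments.* The vectors $(X(s)+\epsilon_1,X(t)+\epsilon_2)$ and $(X'(s)+\epsilon_1',X'(t)+\epsilon_2')$ have the same law for almost every $(s,t)$. By continuity in probability, this holds for all $(s,t)$. By (C2), independence and Fubini's theorem, $X'(t)$ and $\epsilon_1'$ have exponential moments.

Following Kotlarski (1967), take $s=t$. The moment $EY_1Y_2^{r-1}$ equals $EX(t)^r$ plus terms involving only moments of $X(t)$ and $\epsilon_1$ of order less than $r$. Similarly, $EY_2^r$ equals $EX(t)^r+E\epsilon_1^r$ plus such terms. By induction, the errors have the same moments, and hence the same law. We also obtain, for all $r,s,t$,
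$$EX'(t)^r=EX(t)^r,\qquad EX'(s)X'(t)=EX(s)X(t).\tag{S4}$$

*Approximation by finite rank.* Write $\phi^K=(\phi_1,\dots,\phi_K)^T$. Lemma 4 with $r=1$ gives times $s_1,\dots,s_K$ such that the matrix $\Phi$ with rows $\phi^K(s_l)^T$ satisfies $\|\Phi^{-1}\|\le K^C$. Put $\eta=\Phi^{-1}(X(s_l))_{l\le K}$, and define $\eta'$ from $X'$ in the same way.

The residual $X(t)-\eta^T\phi^K(t)$ is a linear combination of values of $X$, whose coefficients have absolute sum at most $K^C$. In it, the first $K$ terms of (4.1) cancel. By (C1), its $L^2$ norm is $O(K^{-p})$ for every $p$, uniformly in $t$. By (S4), the same holds for $X'(t)-\eta'^T\phi^K(t)$.

By (C2), (S4) and Minkowski's inequality, both residuals have $L^{2r}$ norms at most $C_rK^C$. Interpolating between $L^2$ and $L^{2r}$ shows that their $L^r$ norms are $O(K^{-p})$ for every $p$, uniformly in $t$.

*All joint moments.* Consider the homogeneous polynomial
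$$P_K(x)=E(\eta^Tx)^r-E(\eta'^Tx)^r.$$
By (S4) and the residual bounds, $\sup_t|P_K(\phi^K(t))|=O(K^{-p})$ for every $p$. Lemma 4 then gives $\|P_K\|=O(K^{-p})$ for every $p$.

For fixed times $t_i$ and coefficients $c_i$, the vector $x=\sum_ic_i\phi^K(t_i)$ has bounded coordinates. Thus $P_K(x)\to0$, and using the residual bounds again,
$$E\Big\{\sum_ic_iX(t_i)\Big\}^r=E\Big\{\sum_ic_iX'(t_i)\Big\}^r.$$
By (C2) these moments determine the laws. The Cramér–Wold theorem finishes the proof. ∎

**Proof of Theorem 4(b).** Let $\mathcal Q$ be the set of laws $Q$ on $C[0,1]$ with $\int\|x\|_{C^\gamma}^4\,dQ\le B$. It is weakly compact by the Arzelà–Ascoli and Prokhorov theorems.

For $(Q,\sigma')\in\mathcal Q\times[1/B,B]$, generate $(T_1,T_2,Y_1,Y_2)$ with times drawn independently from the empirical design distribution. Choose $(\hat Q,\hat\sigma)$ from a countable dense set so as to minimize, within $1/n$, the bounded Lipschitz distance between this law and the empirical law of the data.

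At the true parameter this distance tends to zero almost surely. The data law is weakly continuous in the parameter and the design. Every limit point of $(\hat Q,\hat\sigma)$ therefore generates the true data law, and by part (a) it equals the true parameter.

The likelihood $\exp\{-\sum_j(Y_j^*-x(T_j^*))^2/(2\hat\sigma^2)\}$ is positive, bounded and continuous in $x$, and it converges uniformly in $x$. So the posteriors converge weakly. Their fourth moments remain bounded, which gives convergence in $\mathcal W_2$. ∎

## S2. Auxiliary Results and Proofs

For a box of exponents $\Lambda=\prod_k\{0,\dots,n_k-1\}$ and a list $z$ of $|\Lambda|$ points in $\mathbb R^K$, put $\mathcal V_\Lambda(z)=\det(z_p^\kappa)_{p,\,\kappa\in\Lambda}$.

**Lemma 1.** *The determinant $\mathcal V_\Lambda$ is invariant under a common translation of all points. Suppose $n_k=2q$, and let $\Lambda'$ be the box obtained by replacing $n_k$ with $q$. Let $z'$ and $z''$ each contain $|\Lambda|/2$ points, and translate the points of $z''$ by $u$ in coordinate $k$. The resulting determinant is a polynomial in $u$ of degree at most $q|\Lambda|/2$. Its coefficient of that degree is $\pm\mathcal V_{\Lambda'}(z')\mathcal V_{\Lambda'}(z'')$.*

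*Proof.* A translation acts on the monomials of a box by a triangular matrix with unit diagonal. This proves the first claim.

Write $x$ for the $k$th coordinate. Replace $1,x,\dots,x^{2q-1}$ by the two families
$$x^a(x-u)^q\quad\text{and}\quad x^q(x-u)^a,\qquad0\le a<q.$$
The second family is a unit triangular basis of the multiples of $x^q$ of degree less than $2q$. Modulo $x^q$, the first family is triangular with diagonal entries $(-u)^q$. So the change of basis has determinant $\pm u^{q^2}$. It is applied to each of the $|\Lambda|/(2q)$ monomials in the other variables, and therefore multiplies the determinant by $\pm u^{q|\Lambda|/2}$.

Divide every entry of the new matrix by $u^q$ and let $u\to\infty$. At the points of $z'$, the first family tends to $(-1)^qx^a$ and the second to zero. At a translated point $x=u+y$, the first family tends to zero and the second to $y^a$. The limit is block diagonal, with determinant $\pm\mathcal V_{\Lambda'}(z')\mathcal V_{\Lambda'}(z'')$. Dividing out the change of basis proves the claim. ∎

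**Lemma 2.** *Assume (X1)–(X4), and choose $J_0$ and $C_1$ large enough. There is an event $\mathcal A$, determined by the first part of the sample and with $P(\mathcal A^c)\le C/n$, on which the following hold.*

*(i) Given the first part, $X=\zeta^T\psi$, where $|\zeta|\le C_1$, $|\psi|\le C_1$ and $E(V\mid T_2)=\psi(T_2)$.*

*(ii) $Q_r:=E\,u_r(\psi(T))u_r(\psi(T))^T\succeq C^{-r}I$ for all $r\ge1$.*

*Moreover, with $\rho=\|\hat\psi-\psi\|_{L^2}$,*
$$E\rho^4\mathbf 1_{\mathcal A}\le C\varepsilon_n^4,\qquad E(\hat\sigma-\sigma)^2\mathbf 1_{\mathcal A}\le C(n^{-1}+\varepsilon_n^4).$$

*Proof.* For a unit vector $x$, (X4) gives $\sup_t|x^T\phi(t)|\ge1/B$. By (X3), if $J_0$ is large, then $x^T\phi$ has constant sign and modulus at least $1/(2B)$ on some cell. Hence $W=E\,e(T)\phi(T)^T$ has smallest singular value at least $c$. The matrix $S=E\hat S=W\Sigma W^T$ therefore has $K$th eigenvalue at least some $c_0>0$.

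Let $\mathcal A=\{\|\hat S-S\|\le c_0/4\}$. Since $E\|\hat S-S\|^2\le C/n$, we have $P(\mathcal A^c)\le C/n$. On $\mathcal A$, Weyl's inequality shows that $\hat S_0$ and $S_0=O^TSO$ are both at least $c_0I/2$.

Put $A=O^TW\Sigma$. Then $S_0=A\Sigma^{-1}A^T$, so $\|A\|+\|A^{-1}\|\le C$. Define $\psi=A\phi$ and $\zeta=A^{-T}\xi$. Direct calculation gives (i) and $E\zeta\zeta^T=S_0^{-1}$.

For (ii), let $P$ be homogeneous of degree $r$ with $\|P\|=1$. A linear change of variables by $A$ changes $\|P\|$ by a factor of at most $C^r$. So (X4) gives $\sup_t|P(\psi(t))|\ge C^{-r}$. The function $P\circ\psi$ is Hölder continuous of order $\min(\alpha,1)$ with constant $C^r$. It therefore stays above half its supremum in modulus on an interval of length at least $C^{-r}$, after enlarging $C$. Since $f\ge1/B$, (ii) follows.

To bound $\rho$, fix a cell $I$ of Step 2. Let $p(t)$ be the vector of monomials in the coordinate rescaled to that cell. Let $\psi_I$ be a Taylor polynomial of $\psi$, so that $\sup_I|\psi-\psi_I|\le CJ^{-\alpha}$. Consider
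$$J\,\mathbb E_2[\mathbf 1_I(T_2)\,pp^T]\quad\text{and}\quad J\,\mathbb E_2[\mathbf 1_I(T_2)\,p\,(V-\psi_I(T_2))^T].$$
The first has expectation at least $cI$, and the second has expectation $O(J^{-\alpha})$. By Rosenthal's inequality, their entries have fourth central moments $O((J/n)^2)=O(\varepsilon_n^4)$.

Outside an event of probability $O(\varepsilon_n^4)$, the first matrix thus has a bounded inverse. The least squares fit then differs from $\psi_I$ by at most a constant times the norm of the second matrix. On the exceptional event, $\hat\psi$ is still bounded, and the projection never increases the error. Hence $E\sup_I|\hat\psi-\psi|^4\le C\varepsilon_n^4$, and the bound on $\rho$ follows from Jensen's inequality.

Finally, $E(Y_2^2\mid T_2)=\psi^TS_0^{-1}\psi+\sigma^2$, while
$$E\{(2V-\hat\psi)^T\hat S_0^{-1}\hat\psi\mid T_2\}=\psi^T\hat S_0^{-1}\psi-(\hat\psi-\psi)^T\hat S_0^{-1}(\hat\psi-\psi).$$
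Given the first two parts, the untruncated estimate of $\sigma^2$ has bias $O(\|\hat S-S\|+\rho^2)$ and variance $O(1/n)$. This proves the last bound. ∎

**Lemma 3.** *Let $H_0$ be the law of $\zeta$, and put*
$$\Delta=\max_{|\kappa|\le L}L^{-|\kappa|/2}\Big|\int z^\kappa\,d(\hat H-H_0)\Big|.$$
*Then $E\Delta^2\mathbf 1_{\mathcal A}\le n^{o(1)}(n^{-1}+\varepsilon_n^4)$.*

*Proof.* Condition on the first three parts and work on $\mathcal A$. Put $\eta=n^{-1/2}+\rho^2+|\hat\sigma-\sigma|$. Let $H_1$ be obtained by rounding $H_0$ to the grid. Then $|\theta_r(H_1)-\theta_r(H_0)|\le C^r/n$.

Given $X(T_2)=x$, the mean of $h_r(Y_2;\hat\sigma)$ is
$$\sum_{0\le j\le r/2}\binom r{2j}(2j-1)!!\,(\sigma^2-\hat\sigma^2)^jx^{r-2j}=x^r+O\{(C\sqrt L)^r|\hat\sigma-\sigma|\}$$
for $r\le L$. Its second moment is at most $E|Y_2+\mathrm i\hat\sigma\epsilon|^{2r}\le(CL)^r$. Also,
$$E\{X(T_2)^r\mid T_2\}=\theta_r(H_0)^Tu_r(\psi),\qquad E(F_r\mid T_2)=u_r(\psi)+O(C^r|\hat\psi-\psi|^2).$$
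The second identity is Taylor's formula, and $E|F_r|^2\le C^r$.

The $r$th vector in $\mathcal M(H_1)$ therefore has mean of norm at most $(C\sqrt L)^r\eta$ and total variance at most $(CL)^r/n$. Summing over $r$ gives
$$E\mathcal M(H_1)^2\le C^L\eta^2.\tag{S5}$$

Put $\hat Q_r=\mathbb E_4[u_r(\hat\psi)F_r^T]$ and $d_r=\theta_r(\hat H)-\theta_r(H_1)$. Since $\mathcal M(\hat H)\le\mathcal M(H_1)$,
$$|\hat Q_rd_r|\le C^rL^{r/2}\mathcal M(H_1).$$
Furthermore $\|\hat Q_r-Q_r\|\le C^r\rho+s_r$, where $s_r=\|\hat Q_r-E\hat Q_r\|$ satisfies $Es_r^2\le C^r/n$.

If $\|\hat Q_r-Q_r\|\le\lambda_{\min}(Q_r)/2$, then Lemma 2(ii) gives $|d_r|\le C^rL^{r/2}\mathcal M(H_1)$. Otherwise $\rho$ or $s_r$ is at least $C^{-r}$. In that case the trivial bound $|d_r|\le C^r$ implies $|d_r|\le C^r(\rho^2+s_r)$, after enlarging $C$.

The entries of $\theta_r$ are the moments of order $r$ multiplied by multinomial coefficients, which are at least one. Therefore
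$$\Delta\le C^L\Big\{\mathcal M(H_1)+\rho^2+\sum_{r\le L}s_r+n^{-1}\Big\}.$$
Now use (S5) and Lemma 2. ∎

**Lemma 4.** *In the setting of Section 4, the following holds almost surely. For each $r\ge1$ there is $C_r$ such that, for all large $K$, there are $D=\binom{K+r-1}r$ times $t_l$ with*
$$\|P\|\le K^{C_r}\max_l|P(\phi^K(t_l))|$$
*for all homogeneous polynomials $P$ of degree $r$ in $K$ variables.*

*Proof.* Choose $j$ with $D\le2^j<2D$. Take $D$ words $v$ of length $j$ and times $t_v\in I_{v1}$. Consider the square matrix with rows $u_r(\phi^K(t_v))^T$. The vector $U=(U_{kv})_{k\le K}$ affects only row $v$.

Condition on all other variables. Let $P$ be a homogeneous polynomial of degree $r$ with $\|P\|=1$ whose coefficient vector is orthogonal to the other rows. The distance from row $v$ to their span is at least $|Q(U)|$, where $Q(U)=P(y+\delta a_jU)$ and $y$ is fixed by the conditioning.

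The part of $Q$ of degree $r$ is $(\delta a_j)^rP$. Expanding in products of Legendre polynomials gives $\{EQ(U)^2\}^{1/2}\ge c_r(\delta a_j)^r$, with $c_r$ independent of $K$. For a polynomial of degree at most $r$ and a uniform vector on a convex body, Carbery and Wright (2001, Theorem 2) prove that
$$P\big[\,|Q(U)|\le u\{EQ(U)^2\}^{1/2}\big]\le Cr\,u^{1/r},$$
with an absolute constant $C$.

Take $u=(DK^2)^{-r}$ and apply a union bound over the rows. Since $a_j\ge(2D)^{-C}$, all the distances exceed $K^{-C_r}$ with probability at least $1-Cr/K^2$. The columns of the inverse matrix have norms equal to the reciprocals of these distances. The Borel–Cantelli lemma, applied for each $r$, completes the proof after enlarging $C_r$. ∎
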